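\documentclass[epj]{svjour}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Two-cycles in spin-glasses: multi-state Ising-type models with
synchronous updating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{Sequential and synchronous updating are compared for multi-state
spin-glasses with symmetric Gaussian couplings, without any replica ansatz.
When the distribution of the spin values is held fixed, the synchronous free
energy is proved to be twice the sequential one, for every model and at every
temperature. The relation $f_P=2f_S$ can therefore fail only through a
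macroscopic two-cycle. Such cycles are excluded for the
Sherrington-Kirkpatrick model at all temperatures, fields and ferromagnetic
biases. They are also excluded in explicit regions of the $Q$-Ising and
Blume-Emery-Griffiths spin-glasses, which for $Q=3$ reach below the
tricritical temperature. An example shows that in other multi-state models
couplings of zero mean suffice to produce them.}
\maketitle

\section{Introduction}
\label{intro}

A spin system whose spins are all updated at once does not sample the
Boltzmann distribution of its sequential counterpart. It is governed instead
by Peretto's pseudo-Hamiltonian \cite{L74,P84}. Boll\'e and Busquets Blanco
\cite{BB04} derived this Hamiltonian for $Q$-Ising and Blume-Emery-Griffiths
(BEG) spin-glasses, and solved both models for uniform couplings. For the
$Q$-Ising ferromagnet they found that the synchronous and sequential free
energies satisfy $f_P=2f_S$. In the BEG model a sufficiently negative
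biquadratic coupling produces two-cycles in the activity. They left the
disordered models open.

With disorder, the comparison has rested on replicas and simulations. The
Sherrington-Kirkpatrick (SK) model has long been held to be insensitive to the
way of updating (see \cite{BPR92} and the introduction of \cite{BB04}).
Three-state networks have been treated in the replica-symmetric approximation
\cite{BB05,BEV06}, in \cite{BEV06} with the absence of cycles as an ansatz.

Rigorous work has been held back by the non-convex covariance of the
synchronous Hamiltonian. Most of it concerns the simpler bipartite model, in
which $J_{ij}$ and $J_{ji}$ are independent. For binary spins in zero field,
one inequality between that model and the SK model was obtained in
\cite{S13,BS25}, and equality by Chen, Issa and Mourrat \cite{CIM26}. Very
recently, variational formulas have been proved for non-convex models in a
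field \cite{BM26} and for general vector spins \cite{BCHIM26}. The last work
covers both ways of updating, but it leads to two different variational
problems. The synchronous one involves the joint law of two successive spins
and their mixed overlaps. We know of no proof that the two values agree in the
spin-glass phase, even for binary spins.

Here we carry out this comparison, taking the formula of \cite{BCHIM26} as
input. For all multi-state models with Gaussian couplings, the free energies at
a fixed distribution of spin values turn out to differ by exactly a factor of
two. Replica symmetry breaking by itself therefore never distinguishes the two
rules, and only a two-cycle in that distribution can do so. We exclude such
cycles in the whole phase diagram of the SK model with a field and a
ferromagnetic bias. For the $Q=3$ spin-glass with couplings of width $\Delta$
we exclude them for $T\ge0.22\,\Delta$ and every gain parameter $b$, and for
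all $T$ if $b\le-\Delta/e$. The rest of its phase diagram is not settled.
Finally, in contrast with the ferromagnets, some multi-state models have
two-cycles without any negative mean coupling.

Section~\ref{sec2} defines the models and states the result that we borrow.
The general comparison is made in section~\ref{sec3}. Section~\ref{sec4} treats
the $Q$-Ising spin-glass, including the SK model, and section~\ref{sec5} the
three-state models. Section~\ref{sec6} collects the conclusions.

\section{Models and Hamiltonians}
\label{sec2}

\subsection{The two ways of updating}

Let $N$ spins $\sigma_i$ take values in a finite set $\cS$. They feel a
single-site potential $V(s)$ and interact through functions
$g_1,\dots,g_D:\cS\to[-1,1]$, which together distinguish the states. The
couplings are
\begin{equation}
J^k_{ij}=J^k_{ji}=\frac{J_k}{N}+\frac{\Delta_k}{\sqrt N}\,z^k_{ij},
\qquad i<j,
\end{equation}
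with independent standard Gaussian $z^k_{ij}$ and $J^k_{ii}=0$. The $Q$-Ising
model has $g_1(s)=s$ and $V(s)=bs^2$. The BEG model has $\cS=\{-1,0,1\}$,
$g_1(s)=s$ and $g_2(s)=s^2$.

An updated spin $i$ takes the value $s$ with probability proportional to
$\exp\beta[\sum_{k,j}J^k_{ij}g_k(s)g_k(\sigma_j)-V(s)]$. For sequential
updating the stationary state is the Boltzmann distribution of
$H_S(\bsigma)=\frac12H_P(\bsigma,\bsigma)$, where
\begin{multline}
H_P(\bsigma,\btau)=-\sum_{k,i,j}J^k_{ij}\,g_k(\sigma_i)g_k(\tau_j)\\
+\sum_i[V(\sigma_i)+V(\tau_i)] .
\label{HP}
\end{multline}
For synchronous updating, two successive configurations of the stationary
chain follow the Boltzmann distribution of $H_P$ \cite{P84,BB04}. We write
$f_S$ and $f_P$ for the limits of $-(\beta N)^{-1}\E\ln Z$. As a tool we also
use the bipartite Hamiltonian $H_B$. It is given by (\ref{HP}) with the
$z^k_{ij}$ independent for all ordered pairs $(i,j)$.

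The \emph{type} $\nu$ of a configuration is the empirical distribution of its
spins, and $\nu(g)=\sum_s\nu(s)g(s)$. For three states the type is equivalent
to the magnetization $m$ and the activity $a$. We denote by
\begin{equation}
\phi_S(\nu),\qquad\phi_P(\nu_1,\nu_2),\qquad\phi_B(\nu_1,\nu_2)
\end{equation}
the limits of $N^{-1}\E\ln Z$ when the types of $\bsigma$ and $\btau$ are
prescribed. The non-random terms contribute
\begin{equation}
\phi_0(\nu_1,\nu_2)=\beta\sum_kJ_k\nu_1(g_k)\nu_2(g_k)
-\beta\nu_1(V)-\beta\nu_2(V)
\end{equation}
to $\phi_P$ and $\phi_B$, and $\frac12\phi_0(\nu,\nu)$ to $\phi_S$.

Adding diagonal variables $z^k_{ii}$ of variance $2$ to the symmetric matrices
changes all energies by $O(\sqrt N)$, so we may include them. The random part
of $-\beta H$ then has covariance $N\xi$, with
\begin{align}
\xi_S&=\tfrac12\sum_k\gamma_k(R^k_{\sigma\sigma})^2,\qquad
\xi_B=\sum_k\gamma_kR^k_{\sigma\sigma}R^k_{\tau\tau},\\
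\xi_P&=\sum_k\gamma_k\left(R^k_{\sigma\sigma}R^k_{\tau\tau}
+R^k_{\sigma\tau}R^k_{\tau\sigma}\right).
\end{align}
Here $\gamma_k=\beta^2\Delta_k^2$. For two configurations $(\bsigma,\btau)$
and $(\tilde\bsigma,\tilde\btau)$ the overlaps are
$R^k_{\sigma\tau}=N^{-1}\sum_ig_k(\sigma_i)g_k(\tilde\tau_i)$, and so on.

\subsection{The free energy at fixed type}
\label{input}

Consider one or two groups of $N$ sites. Their spins $s_i$ lie in a finite
subset of $\mathbb R^d$, and each group has a prescribed type. Let $R$ be the
collection of $d\times d$ overlap matrices, one for each group. Its value $R^0$
on two equal configurations is fixed by the types. Let $\mathcal H$ be a
centred Gaussian energy with covariance $N\xi(R)$, where $\xi$ is a polynomial.

Let $\cQ$ be the cone of bounded, right-continuous, non-decreasing paths
$q(u)$, $0\le u<1$, of positive semidefinite matrices, again one for each
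group. We put $\langle p,q\rangle=\int_0^1\tr(pq)\,du$, with the trace summed
over the groups. Let $\mathfrak R$ be the Ruelle cascade whose overlap
$\omega\wedge\omega'$ is uniform on $[0,1]$, and let $z_i(\omega)$ be
independent Gaussian fields of covariance $q(\omega\wedge\omega')$ \cite{CM23}.
Define
\begin{multline}
\cF_N(q)=\frac1N\E\ln\sum_{\boldsymbol s}\int d\mathfrak R(\omega)\,
e^{\mathcal H(\boldsymbol s)+\sum_iz_i(\omega)\cdot s_i}\\
-\tfrac12\tr[q(1)R^0].
\end{multline}
For a single spin, a function $\lambda(s)$ and a law $\nu$, define
\begin{align}
\Psi(q,\lambda)&=\E\ln\sum_s\int d\mathfrak R\;
e^{z\cdot s-\frac12s\cdot q(1)s+\lambda(s)},\\
G_\nu(q)&=\inf_\lambda\,[\Psi(q,\lambda)-\nu(\lambda)],
\label{G}\\
G^*_\nu(p)&=\sup_{q\in\cQ}\,[G_\nu(q)+\tfrac12\langle p,q\rangle].
\label{Gstar}
\end{align}

We use the following theorem of Boursier, Chen, Ho, Issa and Mourrat
\cite{BCHIM26}, rewritten with our signs and with the entropy included.
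\emph{The function $G_\nu$ is concave on $\cQ$. Uniformly in the types,
$\cF_N(q)$ converges to
\begin{multline}
\cF(q)=\tfrac12\xi(R^0)+\inf_{p\in\cQ}\Big\{G^*(p)-\tfrac12\langle p,q\rangle\\
-\tfrac12\int_0^1\xi(p(u))\,du\Big\},
\label{hopf}
\end{multline}
where $G^*$ is the sum of (\ref{Gstar}) over the groups. The limit is
continuous in the types.}

Since $G_\nu$ is Lipschitz in $L^1$, the paths with $G^*(p)<\infty$ are
uniformly bounded. Being monotone, they lie in a compact subset of $L^2$. As
$G^*$ is lower semicontinuous, the infimum in (\ref{hopf}) is attained.

The sequential model has one group and the bipartite model has two. The
synchronous model has one group, with vector spin
$(g_k(\sigma_i),g_k(\tau_i))_k$, and $\phi_P$ is a maximum over the joint types
$\pi$ with marginals $\nu_1,\nu_2$. There are only polynomially many types, and
each restricted $\ln Z$ obeys Gaussian concentration. Hence
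\begin{equation}
-\beta f_S=\max\phi_S,\qquad-\beta f_P=\max\phi_P .
\label{max}
\end{equation}

\section{Multi-state spin-glasses: sequential versus synchronous updating}
\label{sec3}

\subsection{A lower bound}

We compare $H_P(\bsigma,\btau)$ with $H_S(\bsigma)+H_S(\btau)$, where both
terms contain the same couplings. The covariance of the latter exceeds that of
the former by $N\delta\xi$, with
\begin{equation}
\delta\xi=\tfrac12\sum_k\gamma_k\left[(R^k_{\sigma\sigma}-R^k_{\tau\tau})^2
+(R^k_{\sigma\tau}-R^k_{\tau\sigma})^2\right]\ge0 .
\end{equation}
Along the usual Gaussian interpolation towards $H_P$, the derivative of
$N^{-1}\E\ln Z$ is half the two-replica average of $\delta\xi$, minus
$\frac12\delta\xi(R^0)$. We drop the first term and restore the non-random
parts. With $\delta\nu=\nu_1-\nu_2$ this gives
\begin{multline}
\phi_P(\nu_1,\nu_2)\ge\phi_S(\nu_1)+\phi_S(\nu_2)\\
-\sum_k\left[\frac{\beta J_k}2\,\delta\nu(g_k)^2
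+\frac{\gamma_k}4\,\delta\nu(g_k^2)^2\right].
\label{lower}
\end{multline}
This is the analogue for symmetric couplings of the bounds in \cite{S13,BS25}.

\subsection{An upper bound}

The idea is to obtain the synchronous model as the symmetric sector of two
replicas of the bipartite one. In this subsection we omit $\phi_0$.

Fix a joint type $\pi$ with marginals $\nu_1,\nu_2$. Take two groups of sites,
carrying pairs $(\sigma_i,\tau_i)$ and $(\sigma'_j,\tau'_j)$, both of type
$\pi$. With $z^k_{ij}$ independent for all ordered pairs, put
\begin{equation}
\mathcal H=\sum_{k,i,j}\sqrt{\frac{\gamma_k}N}\,z^k_{ij}
\left[g_k(\sigma_i)g_k(\tau'_j)+g_k(\tau_i)g_k(\sigma'_j)\right].
\label{double}
\end{equation}
The partition function increases if only the marginal types are imposed. It
then factorises into two bipartite partition functions, so that
\begin{equation}
\cF(0)\le2\phi_B(\nu_1,\nu_2).
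\label{two}
\end{equation}
The covariance function of (\ref{double}) is
\begin{multline}
\xi(R,R')=\sum_k\gamma_k\big[R^k_{\sigma\sigma}R'^k_{\tau\tau}
+R^k_{\tau\tau}R'^k_{\sigma\sigma}\\
+R^k_{\sigma\tau}R'^k_{\tau\sigma}+R^k_{\tau\sigma}R'^k_{\sigma\tau}\big].
\end{multline}
It is invariant under the exchange $\theta$ of the two groups, and
$\xi(R,R)=2\xi_P(R)$. On paths with $\theta p=p$, the functional in
(\ref{hopf}) is thus twice that of the synchronous model at type $\pi$.

It remains to find a symmetric minimiser, although the functional need not be
convex. For convex $\xi$ such minimisers were obtained in \cite{I24}. We use
the semiconvexity of the free energy in $q$, which was also exploited in
\cite{CM23}.

Divide $[0,1)$ into $L$ equal cells. Let $q^L$ be $j/L^2$ times the identity on
the $j$-th cell, for both groups. If $p^L$ minimises (\ref{hopf}) at $q^L$, so
does $\theta p^L$. Let $r$ be any path of symmetric matrices that is constant
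on the cells. For small $\epsilon>0$ we have $q^L\pm\epsilon r\in\cQ$. Using
$p^L$ and $\theta p^L$ as trial paths at these two points, we get
\begin{multline}
\cF(q^L+\epsilon r)+\cF(q^L-\epsilon r)-2\cF(q^L)\\
\le-\frac\epsilon2\langle p^L-\theta p^L,r\rangle .
\label{kink}
\end{multline}

For such step paths the cascade field can be written as $\sum_jA_j\eta_j$. Here
$A_j$ is the square root of the $j$-th increment of $q$, and the Gaussian
fields $\eta_j$ do not depend on $q$. Therefore
$\cF(q)+\frac12\tr[q(1)R^0]$ is convex in $(A_1,\dots,A_L)$, and lies above a
supporting plane at $q^L$. The increments of $q^L$ are positive definite, so
the $A_j$ are smooth in $\epsilon$. The left-hand side of (\ref{kink}) is
consequently at least $-C\epsilon^2$.

Letting $\epsilon\to0$, for $r$ and for $-r$, we see that $p^L$ and
$\theta p^L$ have the same average on each cell. As $L\to\infty$ we have
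$q^L\to0$, and a subsequence of $p^L$ converges in $L^2$. Its limit is
symmetric, and by lower semicontinuity it minimises (\ref{hopf}) at $q=0$.

Hence $\cF(0)$ is exactly twice the synchronous value at type $\pi$. Using
(\ref{two}) and maximising over $\pi$, we arrive at
\begin{equation}
\phi_P(\nu_1,\nu_2)\le\phi_B(\nu_1,\nu_2).
\label{upper}
\end{equation}

\subsection{Stationary behaviour}
\label{stat}

In the bipartite model with $\nu_1=\nu_2=\nu$, we may restrict (\ref{hopf}) to
equal paths for the two groups. This gives $\phi_B(\nu,\nu)\le2\phi_S(\nu)$, as
in the balanced models of \cite{CIM26}. Together with (\ref{lower}) and
(\ref{upper}), it yields our main identity.

\emph{For every $\cS$, $V$, $g_k$, $J_k$, $\Delta_k$ and $\beta$, and every
type $\nu$,}
\begin{equation}
\phi_P(\nu,\nu)=\phi_B(\nu,\nu)=2\phi_S(\nu).
\label{main}
\end{equation}
\emph{Consequently $f_P\le2f_S$, and the inequality is strict if and only if
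all maximisers of $\phi_P$ have $\nu_1\ne\nu_2$.}

This has a direct dynamical meaning. By the concentration used in (\ref{max}),
the types of $\bsigma(t)$ and $\bsigma(t+1)$ in the stationary synchronous
chain are close to a maximiser of $\phi_P$, up to an exponentially small
probability. By reversibility, $\bsigma(t)$ and $\bsigma(t+2)$ are, given
$\bsigma(t+1)$, independent samples of one product measure. Their types
therefore agree as $N\to\infty$. A maximiser with $\nu_1\neq\nu_2$ thus
describes a macroscopic two-cycle.

We say that \emph{there are no two-cycles} when all maximisers of $\phi_P$ are
diagonal. In that case $f_P=2f_S$, and the two rules have the same equilibrium
types. By (\ref{upper}) and (\ref{main}), it is sufficient that all maximisers
of $\phi_B$ be diagonal. This is the criterion used in sections~\ref{sec4}
and~\ref{sec5}.

\subsection{An example: two-cycles caused by disorder}
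\label{example}

Without disorder, (\ref{lower}) is an equality, so that $f_P=2f_S$ whenever all
$J_k\ge0$. We now show that this does not carry over to spin-glasses.

Take $\cS=\{-1,1\}^D$, $g_k(s)=s_k$, $J_k=0$ and $\beta\Delta_k=1/2$. Let
$e^{-\beta V(s)}=2^{-D}$, except for the two aligned states
$\pm(1,\dots,1)$, which receive the additional weight $e^{D/16}$.

In the synchronous partition function we keep only
$\sigma_i=(1,\dots,1)$ for all $i$, and sum over $\btau$. With $z$ a standard
Gaussian and $\ln\cosh x\ge x^2/2-x^4/12$,
\begin{equation}
-\beta f_P\ge\frac D{16}+D\,\E\ln\cosh\frac z2\ge\frac{11D}{64}.
\end{equation}

In the sequential partition function we expand the product of the weights.
This gives $3^N$ terms. In each of them a fraction $x$ of the sites is fixed in
aligned states, and the other sites are averaged uniformly. The interaction
among the fixed sites is a Gaussian of variance at most $ND/8$. Its maximum
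over all terms has mean at most $\frac N2\sqrt{D\ln3}$. We take out this
maximum and apply Jensen's inequality to the remaining sum. In the mean of that
sum each term contributes $\exp[ND(x+1-x^2)/16+O(1)]$. Since
$x+1-x^2\le5/4$,
\begin{equation}
-2\beta f_S\le\frac{10D}{64}+2\ln3+\sqrt{D\ln3}.
\end{equation}

\emph{For $D\ge5000$ this model has $f_P<2f_S$. All its synchronous equilibrium
states are two-cycles, although every coupling has zero mean.} Excluding cycles
must therefore use properties of the particular model.

\section{$Q$-Ising spin-glass: absence of two-cycles}
\label{sec4}

From now on $\cS\subset[-1,1]$. The bilinear coupling has mean $J/N$ and width
$\Delta/\sqrt N$ with $\Delta>0$, and $\gamma=\beta^2\Delta^2$. We allow a
uniform biquadratic coupling $K/N$, which enters only through $\phi_0$. The
paths in the bipartite problem are then scalar:
\begin{multline}
\phi_B=\phi_0+\frac\gamma2a_1a_2\\
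+\min_{p_1,p_2}\Big[G^*_{\nu_1}(p_1)+G^*_{\nu_2}(p_2)
-\frac\gamma2\langle p_1,p_2\rangle\Big].
\label{bip}
\end{multline}

\subsection{The single-site problem}
\label{single}

We recall the standard representation of $\Psi$ \cite{AC15,JT16,CM23}. Choose
$t_*\ge q(1)$, and let $\zeta(t)$ be the length of $\{u:q(u)\le t\}$. Then
$\Psi=\Phi(0,0)$, where
\begin{gather}
\partial_t\Phi+\tfrac12(\Phi_{xx}+\zeta\Phi_x^2)=0,\label{pde}\\
\Phi(t_*,x)=\ln\sum_se^{xs-t_*s^2/2+\lambda(s)}.
\label{terminal}
\end{gather}
The derivatives of $\Phi$ in $x$ and $\lambda$ are bounded and continuous.

Let $dX=\zeta\Phi_x\,dt+dW$ with $X_0=0$, and put
$\cL=\partial_t+\frac12\partial_x^2+\zeta\Phi_x\partial_x$. At time $t_*$ a
spin $s$ is drawn with the weights in (\ref{terminal}) at $x=X_{t_*}$. Its law
is $\partial\Psi/\partial\lambda$. A subscript $u$ or $v$ will mean evaluation
at, or conditioning on the path up to, the time $q(u)$ or $q(v)$. The
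martingale $M=\Phi_x(t,X_t)$ satisfies $M_u=\E_us$, and
\begin{equation}
\delta\Psi=-\tfrac12\langle p,\delta q\rangle,\qquad p(u)=\E M_u^2 .
\label{grad}
\end{equation}

We need the response to $\lambda\to\lambda+\epsilon l$. Put $n=\partial_l\Phi$,
$y=n_x$ and $w=\partial_l^2\Phi$. Differentiation of (\ref{pde}) gives
\begin{equation}
\cL n=0,\qquad\cL y=-\zeta\Phi_{xx}y,\qquad\cL w=-\zeta y^2 .
\label{lin}
\end{equation}
Thus $n_u=\E_ul(s)$, $dn=y\,dW$ and $dM=\Phi_{xx}dW$. Without the factor
$\zeta$, the last two equations in (\ref{lin}) would be those of the
conditional covariance of $s$ and $l$ and of the conditional variance of $l$.
Writing $\zeta(t)=\int_0^11_{q(v)\le t}\,dv$, we find
\begin{align}
y_u&=\int_0^1\E_u\Cov_{\max(u,v)}(s,l)\,dv,\label{y}\\
w_u&=\int_0^1\E_u\Var_{\max(u,v)}(l)\,dv,\label{w}\\
\chi(l)&\equiv\partial_l^2\Psi=\int_0^1\E\Var_v(l)\,dv.\label{chi}
\end{align}
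The drift of $X$ changes by $\epsilon\zeta y$ to first order. Girsanov's
formula then gives
\begin{gather}
\partial_lp(u)=\E[M_u^2Y_u]+2\E[M_uy_u],\label{resp}\\
Y_u=\int_0^{q(u)}\zeta y\,dW=\int_0^u(n_u-n_v)\,dv .\label{Y}
\end{gather}

We shall also use the maximum principle in the following form. Suppose that,
for $x>0$ and $t<t_1$,
\begin{equation}
\partial_tf+\tfrac12f_{xx}+\left(\mu-\frac\iota x\right)f_x+kf\le0 ,
\label{mp}
\end{equation}
where $\iota\in\{0,1\}$, $\mu$ and $k$ are bounded and Lipschitz in $x$, and
$f,f_x$ grow at most linearly. If $f\ge0$ at $x=0$ and at $t=t_1$, then
$f\ge0$. If moreover $f(t_1,x)>0$ for $x>0$, then $f>0$ for $x>0$. Both
statements follow from the Feynman-Kac formula, on stopping the diffusion at
$x=\delta$ and letting $\delta\to0$.

As a first application, let $\lambda$ be even. Then $\Phi$ is even and convex
in $x$. The even function
\begin{equation}
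F(t,x)=\E[\Phi_x(t_1,X_{t_1})^2\,|\,X_t=x]
\label{F}
\end{equation}
obeys $\cL F=0$ and $(\cL+\zeta\Phi_{xx})F_x=0$. Hence $F_x\ge0$ for $x\ge0$.
Monotonicity of this kind goes back to \cite{Pa05} and was also used in
\cite{CIM26}.

\subsection{Saddle-point equations}
\label{saddle}

Let $\nu$ have full support. For non-constant $l$, (\ref{chi}) gives
$0<\chi(l)\le\Var(l)$, and $\Psi-\max\lambda$ is bounded. The infimum in
(\ref{G}) is therefore attained at a multiplier that is unique up to a constant
and smooth in $\nu$. The upper bound on $\chi$ makes $G_\nu(q)$ strongly
concave in $\nu$, uniformly in $q$.

Write $p[\nu,q]$ for the path (\ref{grad}) at this multiplier. By the envelope
theorem, $-\frac12p[\nu,q]$ is the gradient of $G_\nu$. Concavity in $q$ then
gives
\begin{equation}
G^*_\nu(p[\nu,q])=G_\nu(q)+\tfrac12\langle p[\nu,q],q\rangle .
\label{fenchel}
\end{equation}
By (\ref{Gstar}) and (\ref{fenchel}), the minimum over $p_1$ in (\ref{bip})
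equals $G_{\nu_1}(\gamma p_2)+G^*_{\nu_2}(p_2)$. It follows that $\phi_B$ is
strictly concave in each of its arguments separately. Since the concavity is
uniform, this extends by continuity to all types.

Among the minimisers of (\ref{bip}), choose one with the largest
$\|p_1\|^2+\|p_2\|^2$. Put $q_1=\gamma p_2$ and $\hat p=p[\nu_1,q_1]$. Then
$(\hat p,p_2)$ is a minimiser too, and $q_1$ attains the supremum defining
$G^*_{\nu_1}(p_1)$. The variation $q_1\to q_1+\epsilon p_1$ gives
$\langle\hat p-p_1,p_1\rangle\ge0$. Thus
$\|\hat p\|^2\ge\|p_1\|^2+\|\hat p-p_1\|^2$, which forces $\hat p=p_1$. The
same holds for the other group, so this minimiser satisfies
\begin{equation}
p_i=p[\nu_i,q_i],\qquad q_1=\gamma p_2,\qquad q_2=\gamma p_1 .
\label{sp}
\end{equation}

We now keep $q_1,q_2$ fixed. At other types $\nu'_1,\nu_2'$ we use the trial
paths $p'_i=p[\nu'_i,q_i]$ in (\ref{bip}). By (\ref{fenchel}),
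$\phi_B(\nu'_1,\nu'_2)$ is at most
\begin{multline}
U=\phi_0(\nu_1',\nu_2')+\frac\gamma2a'_1a'_2+G_{\nu'_1}(q_1)+G_{\nu'_2}(q_2)\\
+\frac\gamma2\left[\langle p_1,p_2\rangle
-\langle p'_1-p_1,p'_2-p_2\rangle\right],
\label{U}
\end{multline}
with equality at $\nu'_i=\nu_i$.

Take $\nu'_1=\nu_1+\epsilon\dot\nu$ and $\nu'_2=\nu_2-\epsilon\dot\nu$, with
$\dot\nu\ne0$. Let $\dot m$, $\dot a$, $\dot p_i$ and $l_i$ be the derivatives
of $m$, $a$, $p[\nu_i,q_i]$ and the $i$-th multiplier in the direction
$+\dot\nu$. With $c_i=\chi_i(l_i)>0$ we obtain at $\epsilon=0$
\begin{multline}
U''=-2\beta J\dot m^2-(2\beta K+\gamma)\dot a^2\\
-c_1-c_2+\gamma\langle\dot p_1,\dot p_2\rangle .
\label{U2}
\end{multline}

Suppose that $\nu_1\ne\nu_2$, and that $U''<0$ at every interior point of the
segment from $(\nu_1,\nu_2)$ to $(\nu_2,\nu_1)$. These points have full support
once the states absent from both types are discarded. None of them can be a
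minimum of $\phi_B$ on the segment, because $U$ touches $\phi_B$ from above.
The two ends have the same value, so the midpoint has a strictly larger one.
\emph{Thus $U''<0$ along the segment rules out $(\nu_1,\nu_2)$ as a
maximiser.}

\subsection{General $Q$}

From (\ref{y}), (\ref{w}) and the Cauchy-Schwarz inequality,
$y_u^2\le(1-M_u^2)w_u$. From (\ref{lin}) and $\zeta\le1$,
$\E Y_u^2+\E w_u\le\chi(l)$. Since $\E Y_u=0$, (\ref{resp}) gives
\begin{align}
|\partial_lp(u)|^2&\le\chi(l)\left\{\Var(M_u^2)+4\E[M_u^2(1-M_u^2)]\right\}
\nonumber\\
&\le4p(u)(1-p(u))\,\chi(l)\le\chi(l).
\end{align}
Hence $\langle\dot p_1,\dot p_2\rangle\le(c_1+c_2)/2$ in (\ref{U2}).
\emph{For any $Q$, any $V$ and $J,K\ge0$, there are no two-cycles when
$T>\Delta/\sqrt2$.}

\subsection{The case $Q=2$ at all temperatures}

Let $\cS=\{-1,1\}$ and $V(s)=-hs$. The multiplier is now a field $\lambda s$,
and $\partial G_\nu/\partial m=-\lambda$. Equivalently, we set the multiplier
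to zero in (\ref{terminal}) and start $X$ at $\lambda$. The odd function
$\alpha=\Phi_x$ then solves $\cL\alpha=0$ with $\alpha(t_*,x)=\tanh x$, and
\begin{gather}
m=\alpha(0,\lambda),\qquad p(u)=\Gamma(q(u);\lambda),\\
\Gamma(t_1;\lambda)\equiv\E[\alpha(t_1,X_{t_1})^2\,|\,X_0=\lambda]
=F(0,\lambda).
\end{gather}
We know that $\Gamma$ is non-decreasing in $\lambda>0$. Two further properties
are needed.

First, for any solution of $\cL F=0$ one has
$\cL(xF_x)=F_{xx}+\zeta AF_x$, where $A=\alpha-x\alpha_x$. We apply this to
$\alpha$ and to (\ref{F}). With $C=2F-xF_x$,
\begin{align}
\cL A-A_x/x+\zeta\alpha_xA&=0,\\
\cL C-C_x/x&=-(1/x+\zeta A)F_x .
\end{align}
Now $A(t,0)=0$, and $A(t_*,x)>0$ for $x>0$. By (\ref{mp}), $A>0$ for $x>0$.
Next, $C(t,0)\ge0$ and $C(t_1,x)=2\alpha A>0$, so $C>0$ for $x>0$ as well. This
says that $\Gamma/\lambda^2$ is strictly decreasing, or
\begin{equation}
\Gamma(t;\lambda/\sqrt\rho)>\Gamma(t;\lambda)/\rho
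\qquad(\lambda>0,\ \rho>1).
\label{star}
\end{equation}

Second, let $q'\le\rho q$ be another path, with $\rho\ge1$ and final time
$\rho t_*$. The rescaled function
$\tilde\alpha(t,x)=\alpha'(\rho t,\sqrt\rho x)$ solves the same equation as
$\alpha$, with $\zeta$ replaced by
$\tilde\zeta(t)=\sqrt\rho\,\zeta'(\rho t)\ge\zeta(t)$. Its final value is
$\tanh(\sqrt\rho x)$. The process $X'_{\rho t}/\sqrt\rho$ has drift
$\tilde\zeta\tilde\alpha$. Let $\tilde\cL$ and $\tilde F$ be the corresponding
versions of $\cL$ and (\ref{F}). Then
\begin{align}
(\tilde\cL+\zeta\alpha_x)(\tilde\alpha-\alpha)
&=-(\tilde\zeta-\zeta)\tilde\alpha\alpha_x,\\
\tilde\cL(\tilde F-F)&=-(\tilde\zeta\tilde\alpha-\zeta\alpha)F_x .
\end{align}
The first equation and (\ref{mp}) give $\tilde\alpha\ge\alpha$ for $x\ge0$. The
right-hand side of the second is then non-positive on the whole line, and
$\tilde F\ge F$ at $t_1$. By It\^o's formula $\tilde F\ge F$ throughout. Thus,
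for $\lambda>0$,
\begin{equation}
\alpha'(0,\sqrt\rho\lambda)\ge\alpha(0,\lambda),\quad
\Gamma'(\rho t;\sqrt\rho\lambda)\ge\Gamma(t;\lambda).
\label{scale}
\end{equation}

Consider now a solution of (\ref{sp}) with $1>m_1>m_2>0$. Both multipliers are
positive. We claim that $\lambda_1>\lambda_2$.

Suppose that $\lambda_1\le\lambda_2$, and let $\rho=\sup_uq_2(u)/q_1(u)$. This
is finite because $q_1\ge\gamma m_2^2$. Take a sequence of values of $u$ along
which $q_1\to t$ and $q_2\to\rho t$. In the limit, (\ref{sp}) becomes
\begin{equation}
\gamma\Gamma_1(t;\lambda_1)=\rho t,\qquad
\gamma\Gamma_2(\rho t;\lambda_2)=t .
\label{touch}
\end{equation}
If $\rho>1$, monotonicity in $\lambda$, (\ref{scale}) and (\ref{star}) give
\begin{equation}
\Gamma_2(\rho t;\lambda_2)\ge\Gamma_1(t;\lambda_1/\sqrt\rho)
>\Gamma_1(t;\lambda_1)/\rho ,
\end{equation}
which contradicts (\ref{touch}). Hence $q_2\le q_1$. But then (\ref{scale})
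with $\rho=1$ gives
$m_2=\alpha_2(0,\lambda_2)\ge\alpha_1(0,\lambda_1)=m_1$, again a contradiction.
This proves the claim.

Put $\psi=\phi_B-\phi_0$. By (\ref{U}), its upper right derivative along
$(m_1+\epsilon,m_2-\epsilon)$ is at most $\lambda_2-\lambda_1<0$. Furthermore
$\psi$ is continuous, and even in each argument. With
$\bar m=(|m_1|+|m_2|)/2$ it follows that
\begin{equation}
\psi(m_1,m_2)<\psi(\bar m,\bar m)\qquad\mbox{if }|m_1|\ne|m_2| .
\end{equation}
For $J\ge0$ we also have $Jm_1m_2+h(m_1+m_2)\le J\bar m^2+2|h|\bar m$, so such
a pair does not maximise $\phi_B$. A pair with $m_1=-m_2\neq0$ lies strictly
below $(0,0)$, because $\psi$ is even and strictly concave in each argument.

\emph{The SK model has no two-cycles, and $f_P=2f_S$, for all $T>0$, all fields
$h$ and all $J\ge0$.} In particular, $f_P$ is twice the Parisi free energy. The
argument also extends the equality of the bipartite and SK models \cite{CIM26}
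to non-zero $h$ and $J$. Letting $T\to0$ we obtain
\begin{equation}
\E\max_{\bsigma,\btau}\sum_{i,j}J_{ij}\sigma_i\tau_j
=\E\max_{\bsigma}\sum_{i,j}J_{ij}\sigma_i\sigma_j+o(N).
\end{equation}
For $h=0$ the substitution $\btau\to-\btau$ maps $J$ to $-J$. The synchronous
phase diagram for $J<0$ is therefore the mirror image of the sequential one for
$J>0$, with cycles $m\to-m$, just as without disorder \cite{BB04}.

\section{BEG spin-glass: absence and appearance of two-cycles}
\label{sec5}

We take $\cS=\{-1,0,1\}$, $J=0$, $V(s)=bs^2$ and a uniform $K$ of either sign.
For $K=0$ this is the $Q=3$ Ising spin-glass of Ghatak and Sherrington
\cite{GS77}. The function $\phi_B$ is strictly concave and invariant under
$s\to-s$ in each argument. Its maximisers are therefore pairs of even types,
described by their activities $a_1,a_2$.

\subsection{Absence of two-cycles}

We evaluate (\ref{U2}) along even types, with $\dot a=1$. The multiplier is
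proportional to $s^2$, so we take $l=s^2$ in section~\ref{single}. Then
$n_u=\E_us^2$ satisfies $|M_u|\le n_u\le1$, and
\begin{equation}
\chi=\int_0^1\chi_v\,dv,\qquad\chi_v=\E[n_v(1-n_v)]\le a(1-a).
\end{equation}
For each group $\dot p=\partial_lp/\chi$ and $c=1/\chi\ge4$. We need three
bounds on $\dot p$.

The function $y$ is odd and equals $M(1-n)$ at $t_*$. By (\ref{lin}) and
(\ref{mp}), $y\ge0$ for $x\ge0$. Hence $M_uy_u\ge0$. Also
$\E[M_u^2Y_u]=\E\int_0^{q(u)}\zeta yF_x\,dt\ge0$, where $t_1=q(u)$ in
(\ref{F}). Finally, the argument leading to (\ref{chi}) gives
$\Phi_{xx}(0,0)=a-\int_0^1p\,du$, and the derivative of this quantity along $l$
is $y_x(0,0)\ge0$. Therefore
\begin{equation}
\dot p\ge0,\qquad\int_0^1\dot p\,du\le1 .
\label{b12}
\end{equation}

For the third bound we insert $\Cov_v(s,s^2)=M_v(1-n_v)$ in (\ref{y}) and use
(\ref{resp}) and (\ref{Y}). This gives $\partial_lp(u)=\int_0^1I(u,v)\,dv$,
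with
\begin{equation}
I(u,v)=\begin{cases}\E[M_u^2(2-n_u-n_v)],&v<u,\\
2\E[M_uM_v(1-n_v)],&v>u.\end{cases}
\end{equation}
Since $|M|\le n$ and $n$ is a martingale, $I\le2\chi_v$ in both cases. We claim
that also
\begin{equation}
I-\chi_v\le\kappa\equiv\max_{0\le x\le1}x(1-x)(2x-1)=\frac1{6\sqrt3}.
\label{kappa}
\end{equation}

For $v>u$ we have $I-\chi_v\le\E[(2n_u-1)_+\,n_v(1-n_v)]$. Jensen's inequality
$\E_u[n_v(1-n_v)]\le n_u(1-n_u)$ then gives (\ref{kappa}).

For $v<u$ put $\eta=1-n_v$, so that $\E_vn_u=1-\eta$. Then
$I-\chi_v\le\E f(n_u)$, with $f(x)=x(1-x)(x-\eta)$. If $\eta\ge1/3$, we use
$f(x)\le x(1-\eta)^2/4$ to get $\E_vf(n_u)\le2/27<\kappa$. If $\eta<1/3$, the
difference between $f$ and its tangent at $1-\eta$ is
\begin{equation}
-(x-1+\eta)^2(x+1-3\eta)\le0\qquad(x\ge0).
\end{equation}
Hence $\E_vf(n_u)\le f(1-\eta)\le\kappa$, and the claim is proved.

Integration over $v$ gives $\dot p\le1+\min(1,\kappa c)$. We use this bound for
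one group and (\ref{b12}) for the other. Then (\ref{U2}) becomes
\begin{equation}
U''\le-2\beta K-c_1-c_2+\gamma\min(1,\kappa c_1,\kappa c_2).
\label{U3}
\end{equation}
On $c\ge4$, the function $\gamma\min(1,\kappa c)-2c$ is largest at $c=4$ or at
$c=1/\kappa$.

\emph{For every $b$ there are therefore no two-cycles, and $f_P=2f_S$, if}
\begin{equation}
\beta K>\max\left\{\frac{\beta^2\Delta^2}{3\sqrt3}-4,\
\frac{\beta^2\Delta^2}2-6\sqrt3\right\}.
\label{region}
\end{equation}
For $K\ge0$ this holds whenever $T>\Delta/(12\sqrt3)^{1/2}$, and so for all
$T\ge0.22\,\Delta$. The tricritical point of the $Q=3$ spin-glass lies at
$T=\Delta/3$ \cite{GS77}. The region thus contains the whole second order line,
the tricritical point and a part of the first order line, together with the
spin-glass phase at these temperatures.

For negative $b$ the restriction on $T$ can be removed. Let $K\ge0$. In the
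bipartite model, given one group, the spins of the other are independent and
vanish with probability at most $(1+2e^{-\beta b})^{-1}$. A larger fraction of
zeros is exponentially unlikely, so $1-a_i$ obeys the same bound at any
maximiser of $\phi_B$. Along the corresponding segment
$c_i\ge1/(1-a_i)>2e^{-\beta b}$. Since $4e^{x/e}\ge x^2$ for $x\ge0$, the bound
(\ref{U3}) is negative as soon as $b\le-\Delta/e$. \emph{For $K\ge0$ and
$b\le-\Delta/e$ there are no two-cycles at any temperature.}

\subsection{Appearance of two-cycles}

For $\gamma<1$ the onset of cycles can be located exactly. At an even type
$\nu$, the sequential partition function satisfies
$\E Z^2/(\E Z)^2=\overline{\exp(\gamma NR^2/2)}$. The bar denotes an average
over two independent configurations of that type, with overlap $R$. Replacing
them by independent spins of law $\nu$ costs a polynomial factor. Then $NR$ is
a sum of independent symmetric variables in $[-1,1]$, and the average is at
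most $(1-\gamma)^{-1/2}$. By the Paley-Zygmund inequality and Gaussian
concentration, $\phi_S(\nu)$ equals its annealed value.

The lower bound (\ref{lower}) now coincides with the annealed upper bound on
$\phi_B$. With $\Sigma(a)=-a\ln(a/2)-(1-a)\ln(1-a)$, we get from (\ref{upper})
\begin{multline}
\phi_P=\phi_B=\Sigma(a_1)+\Sigma(a_2)-\beta b(a_1+a_2)\\
+\beta K_{\rm eff}\,a_1a_2
\label{annealed}
\end{multline}
on even types, where $\beta K_{\rm eff}=\beta K+\gamma/2$. All maximisers of
$\phi_P$ are then maximisers of $\phi_B$, and hence even.

If $\beta K_{\rm eff}\ge-4$, (\ref{annealed}) is strictly concave in $a_1-a_2$
at fixed $a_1+a_2$. If $\beta K_{\rm eff}<-4$, choose
$\beta b=\ln2+\beta K_{\rm eff}/2$. The best diagonal point is then
$a_1=a_2=1/2$, and it is unstable in that direction.

\emph{For $T>\Delta$, two-cycles occur for some $b$ if and only if
$\beta K<-4-\beta^2\Delta^2/2$.} In particular, the constant $-4$ in
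(\ref{region}) cannot be improved. For $b=0$ and $T>\Delta$, the bifurcation at
$\beta K\simeq-4.623$ found in \cite{BB04} moves to
$\beta K+\beta^2\Delta^2/2\simeq-4.623$. In this regime disorder delays the
cycles.

\section{Concluding remarks}
\label{sec6}

We have extended the comparison of sequential and synchronous updating from
multi-state ferromagnets to multi-state spin-glasses. The identity (\ref{main})
holds at all temperatures and for all these models, including the BEG model
with random bilinear and biquadratic couplings. It reduces the comparison to
the question whether the distribution of the spin values oscillates. Apart from
standard properties of the Parisi equation, the one substantial input is the
theorem of the recent preprint \cite{BCHIM26}, stated in section~\ref{input}.

For the SK model with $J\ge0$ the question has a complete answer: there is no
oscillation, and the two rules have the same equilibrium free energy per
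configuration and the same magnetization. For the $Q=3$ spin-glass in zero
field the same is true when $T\ge0.22\,\Delta$ or $b\le-\Delta/e$. A
sufficiently negative biquadratic coupling produces cycles in the activity, at
a threshold that is exactly known for $T>\Delta$.

We have not decided whether cycles occur for $Q=3$ at lower temperatures with
$b>-\Delta/e$, for $Q>3$ below $T=\Delta/\sqrt2$, or for BEG models with random
biquadratic couplings. The example of section~\ref{example} shows that no
argument valid for all multi-state models can exclude them.

\end{document}
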